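# An Approximation Scheme for Edge-Disjoint Paths on Complete and Dense Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maximum Edge-Disjoint Paths (MaxEDP), we are given a graph and a multiset of vertex pairs, and we wish to connect as many pairs as possible by edge-disjoint paths. On complete graphs the problem is NP-hard, and a sequence of works has lowered its approximation ratio to $3+o(1)$. We give a deterministic polynomial-time approximation scheme (PTAS) for complete graphs and, more generally, for $n$-vertex graphs of minimum degree $\Omega(n)$. Its main ingredient is an algorithm that solves MaxEDP on every simple graph up to an additive error of $\varepsilon n^2$. We also prove that an additive error of $n^{2-\delta}$ is NP-hard to achieve for every $\delta>0$, even on complete graphs.

**Keywords:** Edge-Disjoint Paths, Approximation Schemes, Dense Graphs, Regularity Lemma.

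## 1 Introduction

MaxEDP is a basic model of routing in networks. Its input is a simple undirected graph $G$ on $n$ vertices and a multiset $\mathcal X$ of vertex pairs, called *demands*. The task is to connect the largest possible number of demands by pairwise edge-disjoint paths. On general graphs, the problem admits an $O(\sqrt n)$-approximation [7] and is APX-hard [14].

Complete graphs are the simplest networks, yet the approximability of MaxEDP on them has remained unresolved. In 2001, Erlebach and Vukadinović [12] proved that this case is NP-hard and gave a constant-factor approximation. Carmi, Erlebach, and Okamoto [5] obtained the ratio $9$, and Kosowski [23] improved it to $3.75$. Mezei [26, Section 8.2] reached $3+o(1)$, using the theorem that all demands can be routed when each vertex lies in at most $n/3-O(1)$ of them. To our knowledge, this is the best published ratio, and it was open whether the problem has a PTAS or is APX-hard. In this paper, we show that it has a PTAS.

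| Graph class | Previous guarantee | This paper |
|---|---|---|
| Complete | $3+o(1)$ [26] | PTAS (Theorem 1) |
| $K_{m,m}$ | $6+o(1)$, randomized [9] | PTAS (Theorem 1) |
| Minimum degree $\ge\alpha n$ | $O(\sqrt n)$ [7] | PTAS (Theorem 1) |
| All simple graphs | $O(\sqrt n)$ [7] | additive $\varepsilon n^2$ (Theorem 2) |

*Table 1: Approximation guarantees for MaxEDP.*

### 1.1 Our Contribution

We write $\mathrm{opt}$ for the optimum value of an instance. Our main result is the following.

**Theorem 1.** *For all fixed $\alpha,\varepsilon>0$, there is a deterministic polynomial-time algorithm that routes at least $(1-\varepsilon)\,\mathrm{opt}$ demands in any instance of MaxEDP whose graph has minimum degree at least $\alpha n$. In particular, MaxEDP has a PTAS on complete graphs.*

The degree assumption cannot be relaxed to $n^{1-\delta}$ unless P = NP. Indeed, take any instance and attach to each vertex its own clique of suitable polynomial size. This raises the minimum degree to $n^{1-\delta}$ and does not change the optimum.

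When $\mathrm{opt}=\Omega(n^2)$, Theorem 1 follows from an additive guarantee that needs no assumption on the graph.

**Theorem 2.** *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time algorithm that routes at least $\mathrm{opt}-\varepsilon n^2$ demands in any instance of MaxEDP.*

The usual flow relaxation cannot give this result, since its additive gap can be $\Omega(n^2)$. We show that the gap is caused only by two-edge paths that serve demands of large multiplicity. These paths form a matching problem, and a linear program can handle them together with all the other paths.

Finally, the exponent in Theorem 2 is optimal.

**Theorem 3.** *For every fixed $\delta>0$, it is NP-hard to approximate MaxEDP within an additive error of $n^{2-\delta}$, even on complete graphs.*

### 1.2 Brief Survey of Related Works

Approximation schemes for dense instances go back to Arora, Karger, and Karpinski [2]. The closest result to Theorem 2 is due to Haxell and Rödl [18], with an extension by Yuster [29]: integral and fractional packings of fixed subgraphs differ by $o(n^2)$. Like them, we combine the regularity lemma with the nibble method. Their theorems do not cover demands of unbounded multiplicity. Kahn and Kayll [21] showed, for hypergraph covers, that odd-set conditions can compensate for large codegrees. Our use of the matching polytope is in the same spirit, and we round it by a variant of the swap rounding of Chekuri, Vondrák, and Zenklusen [8]. Theorem 3 parallels the hardness results of Alon, Shapira, and Sudakov [1] for edge-deletion problems.

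The decision version has been studied on dense graphs in Parameterized Complexity. Lochet et al. [24] gave a linear vertex kernel for graphs of linear minimum degree, using a partition into well-connected parts. Chaudhary et al. [6] bounded path lengths on split graphs by examining shortcuts in a solution of minimum total length. We use versions of both techniques in Section 5.

### 1.3 Organization of the Paper

Section 2 fixes notation and states the results that we cite. Section 3 develops the rounding tools. We prove Theorem 2 in Section 4, Theorem 1 in Section 5, and Theorem 3 in Section 6. Section 7 lists open questions.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$ and $a^+=\max\{a,0\}$, and $\mathbf 1_U$ is the indicator vector of a set $U$. All fixed parameters are rational. Instances with a bounded number of vertices can be solved by exhaustive search, so we assume throughout that $n$ is large in terms of these parameters.

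### 2.1 Paths, Routings, and Hypergraphs

For a pair $D$ of distinct vertices, $m_D$ is its multiplicity in $\mathcal X$. We call $D$ a *demand pair* if $m_D\ge1$. A path $P$ has $|P|$ edges, and $D(P)$ is the pair of its ends. A *routing* is a set of edge-disjoint paths in which at most $m_D$ paths have ends $D$, for every $D$.

For nonnegative weights $x$ on paths, put
$$|x|=\sum_P x_P,\qquad \mathrm{load}_x(e)=\sum_{P\ni e}x_P,\qquad x(D)=\sum_{P:\,D(P)=D}x_P .$$
We call $x$ a *fractional routing* if all loads are at most $1$ and $x(D)\le m_D$ for every $D$.

For weights $x$ on the edges of a hypergraph, $|x|$ and $\mathrm{load}_x(v)$ are defined in the same way. The *codegree* of two distinct vertices is the total weight of the edges containing both. A *fractional matching* has all loads at most $1$. A hypergraph has *rank at most $s$* if its edges are nonempty and have size at most $s$.

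### 2.2 Basic Tools

Disjoint vertex sets $X,Y$ form a *$\xi$-regular pair* if, whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\ge\xi|X|$ and $|Y'|\ge\xi|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\xi$. We use the multicolour regularity lemma and the triangle counting lemma (see [22]).

**Proposition 4.** *For all $\xi>0$ and $\kappa$, there is $R$ such that the following holds for every $\kappa$-colouring of the pairs of a sufficiently large $n$-set. The set has a partition $V_0,V_1,\dots,V_r$ with $1/\xi\le r\le R$, $|V_0|\le\xi n$, and $|V_1|=\dots=|V_r|$, in which all but at most $\xi r^2$ pairs of the clusters $V_1,\dots,V_r$ are $\xi$-regular in every colour.*

**Proposition 5.** *If $X,Y,Z$ are pairwise $\xi$-regular with densities at least $d\ge2\xi$, then at least $(1-2\xi)(d-\xi)^3|X||Y||Z|$ triangles have one vertex in each set.*

Let $\mathsf M(\Gamma)$ be the convex hull of the indicator vectors of the matchings of a graph $\Gamma$.

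**Proposition 6** ([11, 17]). *A linear program with polynomially many explicit constraints and a constraint $z\in\mathsf M(\Gamma)$ can be solved in polynomial time. A rational point of $\mathsf M(\Gamma)$ can be written as a convex combination of matchings in polynomial time.*

**Proposition 7** (Beck and Fiala [3]). *Suppose that each item has a value in $[0,1]$ and belongs to at most three sets of a given family. In polynomial time, we can select items so that, in each set, the number of selected items differs from the total value by at most $3$.*

The next observation is a consequence of Taylor's formula.

**Observation 8.** *If $f$ has a $\lambda$-Lipschitz derivative on an interval and $Y$ is a random point of that interval, then $\mathbb E f(Y)\ge f(\mathbb EY)-\frac\lambda2\mathrm{Var}\,Y$.*

We also need the exchange argument that underlies NP-hardness on complete graphs (see [6]).

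**Lemma 9.** *If a demand pair $D$ is an edge of $G$, then deleting this edge and one copy of the demand decreases the optimum by exactly one.*

*Proof.* A routing of the smaller instance can be extended by the edge $D$. Conversely, consider an optimal routing of the original instance. If no path has ends $D$, delete the path that uses the edge $D$, if there is one. Otherwise, delete a path $Q$ with ends $D$. If another path uses the edge $D$, replace that edge by $Q$ and shorten the resulting walk to a path. In both cases, we obtain a routing of the smaller instance and lose at most one path. ∎

## 3 Deterministic Rounding Tools

**Overview.** Our rounding steps delete vertices from a hypergraph that carries a fractional matching. We first define a polynomial that bounds from below the value of the fractional matching that can be kept. When codegrees are small, this polynomial is almost linear, so it can guide the rounding choices. We use it both for hypergraph matchings and, in Section 4, for matchings in graphs.

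### 3.1 A Potential Function

**Lemma 10.** *For every integer $s\ge1$ and all $\gamma,\rho\in(0,1]$, there is $\Lambda$ with the following property. Let $\mathcal H$ be a hypergraph of rank at most $s$ on a vertex set $V$. Let $x\ge0$ be edge weights with codegrees at most $\delta$, and let $\pi\in[\gamma,1]^V$ satisfy $\mathrm{load}_x(v)\le\pi_v$ for all $v$. Then there is a polynomial $\Phi$ on $[0,1]^V$, computable in polynomial time, such that:*

1. *$\Phi(\pi)=|x|-\rho|V|$.*
2. *On $[0,1]^V$, we have $|\partial_u\Phi|\le\Lambda$ and $|\partial_u\partial_{u'}\Phi|\le\Lambda\delta$ for all $u,u'\in V$, possibly equal.*
3. *Given $U\subseteq V$, we can find in polynomial time a fractional matching $x'\le\gamma^{-s}x$ that uses only edges contained in $U$ and satisfies $|x'|\ge\Phi(\mathbf 1_U)$.*

*Proof.* With $A$ ranging over the edges of $\mathcal H$, define
$$W(p)=\sum_Ax_A\prod_{u\in A}\frac{p_u}{\pi_u},\qquad \mu_v(p)=\sum_{A\ni v}x_A\prod_{u\in A\setminus\{v\}}\frac{p_u}{\pi_u},$$
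$$\Psi(p)=\sum_v\big(\mu_v(p)-\mu_v(\pi)\big)^2,\qquad \Phi(p)=W(p)-\rho|V|-\frac{\Psi(p)}{4\rho\gamma^2}.$$
Property 1 is immediate.

Put $g=\gamma^{-s}$. The polynomials $W$ and $\mu_v$ are multilinear with nonnegative coefficients. On $[0,1]^V$, they satisfy
$$\mu_v\le g,\qquad \partial_uW\le g,\qquad \partial_u\partial_{u'}W\le g\delta,$$
$$\partial_u\mu_v\le g\delta,\qquad \sum_v\partial_u\mu_v\le gs,\qquad \sum_v\partial_u\partial_{u'}\mu_v\le gs\delta .$$
Hence $|\partial_u\Psi|\le2g^2s$ and $|\partial_u\partial_{u'}\Psi|\le4g^2s\delta$. Property 2 follows with $\Lambda=g+g^2s/(\rho\gamma^2)$.

For property 3, let $p=\mathbf 1_U$ and give each edge $A$ the weight $x_A\prod_{u\in A}p_u/\pi_u$. These weights vanish on edges not contained in $U$, are at most $gx_A$, and sum to $W(p)$. Since $\mu_v(\pi)=\mathrm{load}_x(v)\le\pi_v$, the new load of $v\in U$ is
$$\frac{\mu_v(p)}{\pi_v}\le1+\frac{|\mu_v(p)-\mu_v(\pi)|}{\gamma}\le1+\rho+\frac{(\mu_v(p)-\mu_v(\pi))^2}{4\rho\gamma^2}.$$
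Visit the vertices one by one. At each vertex, decrease the incident weights by a total amount equal to its current excess over $1$. The remaining value is at least $\Phi(p)$. ∎

### 3.2 Hypergraphs with Small Codegrees

The next lemma is an algorithmic form of the nibble theorem of Rödl, Frankl, and Pippenger; see Kahn [20] for the fractional version and Grable [16] for a derandomization. We prove the exact form that we need.

**Lemma 11.** *For all $s$ and $\varepsilon\in(0,1)$, there is $\delta>0$ such that the following holds. Given a fractional matching $x$ with codegrees at most $\delta$ in a hypergraph of rank at most $s$ with at most $N$ vertices, we can find a matching of size at least $|x|-\varepsilon N$ in polynomial time.*

*Proof.* Fix $\beta\in(0,1/2]$ and put $c_j=1-(1-\beta)^j$. We prove by induction on $j$ that there is $\delta_j>0$ such that, when the codegrees are at most $\delta_j$, we can find a matching of size at least
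$$c_j|x|-j(s+2)\beta^2N .$$
Since $|x|\le N$, the lemma then follows by taking $j=\lceil\beta^{-1}\ln(2/\varepsilon)\rceil$ with $\beta$ sufficiently small.

The case $j=0$ is trivial, so let $j\ge1$. For a vector $w$ that assigns a number in $[0,1]$ to each edge, put $p_v(w)=\prod_{A\ni v}(1-w_A)$. Let $\pi=p(\beta x)$. Then
$$\pi_v\ge1-\beta\,\mathrm{load}_x(v)\ge\max\{1/2,\ (1-\beta)\,\mathrm{load}_x(v)\}.$$
Apply Lemma 10 to $(1-\beta)x$ and $\pi$, with $\gamma=1/2$ and $\rho=\beta^2$. Define
$$F(w)=\sum_Aw_A-\sum_{\{A,A'\}}w_Aw_{A'}+c_{j-1}\Phi(p(w)),$$
where the second sum is over pairs of distinct intersecting edges. At $w=\beta x$, that sum is at most $s\beta^2N$. As $\beta+c_{j-1}(1-\beta)=c_j$, we get
$$F(\beta x)\ge c_j|x|-(s+1)\beta^2N .$$

Starting from $\beta x$, set each coordinate $w_A$ in turn to the value in $\{0,1\}$ that gives the larger $F$. The two sums are affine in $w_A$. So is $p(w)$, and its derivative has at most $s$ nonzero entries, each of absolute value at most $1$. Thus $|\partial^2F/\partial w_A^2|\le\Lambda\delta_js^2$. Compare our choice with setting $w_A=1$ with probability $\beta x_A$ and $w_A=0$ otherwise. By Observation 8, the step decreases $F$ by at most $\Lambda\delta_js^2\beta x_A$. For small $\delta_j$, the total decrease is at most $\beta^2N$.

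At the end, $w=\mathbf 1_S$ for a set $S$ of edges, and $p(w)=\mathbf 1_U$, where $U$ is the set of vertices not covered by $S$. Deleting one edge from each intersecting pair of $S$ leaves a matching $M$ with $|M|+c_{j-1}\Phi(\mathbf 1_U)\ge F(w)$. Lemma 10 gives a fractional matching $x'$ inside $U$ with $|x'|\ge\Phi(\mathbf 1_U)$ and codegrees at most $2^s\delta_j$. We require $2^s\delta_j\le\delta_{j-1}$, apply the induction hypothesis to $x'$, and add the resulting matching to $M$. This gives the claimed size. The recursion has constant depth, so all numbers have polynomial bit length. ∎

### 3.3 Matchings with an Almost Linear Objective

The following lemma adapts swap rounding [8] to a nonlinear objective.

**Lemma 12.** *Let $\Gamma$ be a graph with at most $N$ vertices, and let $F:\mathsf M(\Gamma)\to\mathbb R$ be computable in polynomial time. Suppose that, along every segment in $\mathsf M(\Gamma)$, the derivative of $\lambda\mapsto F(y+\lambda u)$ has absolute value at most $\Lambda'\|u\|_1$ and is $\eta\|u\|_1^2$-Lipschitz. Given $z\in\mathsf M(\Gamma)$ and an integer $t\ge1$, we can find in polynomial time a matching $M$ with*
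$$F(\mathbf 1_M)\ge F(z)-(\Lambda'/t+2\eta t)N .$$

*Proof.* Write $z=\sum_j\beta_j\mathbf 1_{M_j}$ using Proposition 6. We merge the matchings one at a time and track the value of $F$ at the current convex combination. Let $M$ be the result of the merges so far, with weight $b$. Let $M'$ be the next matching, with weight $\beta$.

The components of $M\triangle M'$ are alternating paths and cycles. Along each component, delete every $t$-th edge of $M'$ from $M'$. This removes at most $N/t$ edges and decreases $F$ by at most $\Lambda'\beta N/t$. Every component of the new symmetric difference has at most $4t$ edges.

Let $C$ be the edge set of such a component, and put $u=\mathbf 1_{M\cap C}-\mathbf 1_{M'\cap C}$. Replacing $M'$ by $M'\triangle C$ moves the current point by $\beta u$. Replacing $M$ by $M\triangle C$ moves it by $-bu$. Suppose that these options are taken with probabilities $b/(b+\beta)$ and $\beta/(b+\beta)$, respectively. Then the coefficient of $u$ has mean $0$ and variance $b\beta\le\beta$. By Observation 8, the better option decreases $F$ by at most $\frac12\eta|C|^2\beta\le2\eta t|C|\beta$, and we take it.

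After all components are processed, the two matchings coincide. The components have at most $N$ edges in total, so this merge costs at most $(\Lambda'/t+2\eta t)\beta N$. The weights $\beta$ sum to at most $1$ over all merges. ∎

## 4 An Additive Scheme for All Graphs

**Overview.** The following example shows the obstacle; Girão and Mészáros [15] use triangles of demands in a similar way. Let $G$ be complete bipartite with sides $T$ and $W$, where $|W|$ is even. Split $T$ into triples, and demand each pair within a triple $|W|/2$ times. Giving weight $1/2$ to every two-edge path for these pairs routes $3|W|/2$ demands per triple. An integral routing has at most $|W|$ two-edge paths per triple, and its other paths have at least four edges. By counting edges, it routes at most $5|W|/4$ demands per triple on average.

We therefore treat two-edge paths for demands of large multiplicity as a matching in an auxiliary graph. We prove that the other paths of an optimal routing can be replaced by a fractional solution with codegrees $O(1/n)$. A linear program then optimizes both parts together, and we round them one after the other.

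By applying Lemma 9 repeatedly, we assume in this section that no demand pair is an edge of $G$. Fix $\varepsilon\in(0,1/2]$, let $L=\lceil1/\varepsilon\rceil$, and let $h$ be a positive integer to be chosen in Section 4.3. A demand pair $D$ is *thick* if $m_D>h$, and *thin* otherwise. Consider a path of length at most $L$ whose ends form a demand pair. It is *rigid* if it has length two and its ends form a thick pair. Otherwise, it is *flexible*.

**Definition 13** (Spread Weights). Let $x\ge0$ be weights on the flexible paths, and let $a_D\ge0$ for each demand pair $D$. The pair $(x,a)$ is *$K$-spread* if:

- (S1) $x(D)\le a_D$ for every $D$;
- (S2) for any two distinct edges, the paths containing both have total weight at most $K/n$;
- (S3) for every edge $e$ and every $D$, the paths with ends $D$ that contain $e$ have total weight at most $Ka_D/n$.

### 4.1 Spreading the Flexible Paths

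**Lemma 14.** *There is $K=K(\varepsilon,h)$ such that the following holds for large $n$. Let $\mathcal Q$ be a routing that consists of flexible paths, and let $a_D$ be the number of its paths with ends $D$. Then there are weights $x$ such that $(x,a)$ is $K$-spread, $x$ uses only edges of $\mathcal Q$, all edge loads are at most $1$, and $|x|\ge|\mathcal Q|-\varepsilon n^2$.*

*Proof.* Let $E'$ be the set of edges used by $\mathcal Q$, and let $B=B(\varepsilon,h)$ be a constant chosen below. Over the flexible paths with all edges in $E'$, let $x$ maximize $|x|$ subject to
$$\mathrm{load}_x(e)\le1,\qquad x(D)\le a_D,\qquad 0\le x_P\le B\,a_{D(P)}\,n^{1-|P|}.$$

**The solution is spread.** Since $\mathcal Q$ is a routing, $\sum_{D\ni v}a_D\le n$ for each vertex $v$, and $\sum_Da_D\le n^2/2$.

For (S3), note that $e\ne D$, so some end of $e$ is an internal vertex of every path under consideration. There are at most $Ln^{\ell-2}$ such paths of length $\ell$. Their total weight, over all $\ell$, is at most $L^2Ba_D/n$.

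For (S2), regard paths as vertex sequences. Fix the length $\ell$ and the positions of the three or four vertices of the two edges. There are at most $L(L+1)^4$ choices. For each choice, we bound the total weight as follows.

- If neither end of the path is fixed, then at least three internal vertices are fixed. The weight is at most $n^2\cdot Bn^{-3}$.
- If exactly one end is fixed, then at least two internal vertices are fixed. The weight is at most $n\cdot Bn^{-2}$.
- If both ends are fixed and $\ell\ge3$, then the two edges are the first and the last one, so two internal vertices are fixed. As $a_D\le n$, the weight is at most $n\cdot Bn^{-2}$.
- If $\ell=2$, then the path is determined and its ends form a thin pair. The weight is at most $hB/n$.

Thus $(x,a)$ is $K$-spread for $K=L(L+1)^4hB$.

**The dual program.** By linear programming duality, there are numbers $y_e,y_D\ge0$ such that
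$$|x|=\sum_{e\in E'}y_e+\sum_Da_D(y_D+g_D),\tag{1}$$
where
$$g_D=\sum_{P:\,D(P)=D}Bn^{1-|P|}\,(1-y(P))^+,\qquad y(P)=y_{D(P)}+\sum_{e\in P}y_e .$$
We may assume that all $y_e$ and $y_D$ are at most $1$. Grouping the terms of (1) by the paths of $\mathcal Q$ gives
$$|x|=\sum_{Q\in\mathcal Q}\big(y(Q)+g_{D(Q)}\big).\tag{2}$$
We show that most terms of (2) are at least $1-\varepsilon$.

Let $q=\lceil(L+2)/\varepsilon\rceil$. Colour each $e\in E'$ with $(\text{edge},\lfloor qy_e\rfloor)$. Colour each thin pair $D$ that has $a_D\ge1$ with $(\text{demand},\lfloor qy_D\rfloor)$. Give all remaining vertex pairs one further colour. This uses at most $\kappa=2q+3$ colours. Put $d=\varepsilon/(6\kappa h)$ and $\xi=d/4$, and apply Proposition 4. The clusters have a common size $\nu\ge n/(2R)$.

Call a vertex pair *bad* if one of the following holds:

- it meets $V_0$, lies inside a cluster, or joins two clusters that are not $\xi$-regular in every colour;
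- its colour has density less than $d$ between the two clusters;
- one of its ends has fewer than $d\nu$ neighbours of this colour in the cluster of the other end.

There are at most $(3\xi+2\kappa d)n^2\le3\kappa dn^2$ bad pairs. Call $Q\in\mathcal Q$ *good* if none of its edges is bad and $D(Q)$ is not a bad thin pair. A bad pair spoils at most $h$ paths, so all but at most $\varepsilon n^2/2$ paths of $\mathcal Q$ are good.

Let $Q=(v_0,\dots,v_\ell)$ be good. In both cases below, $\sigma>0$ is a sufficiently small constant depending only on $d$, $R$, and $L$. We set $B=q/\sigma$.

**Case 1: $\ell\ge3$.** Let $X_j$ be the cluster of $v_j$, and let $\chi_j$ be the colour of $v_{j-1}v_j$. Let $T_{\ell-1}$ be the set of $\chi_\ell$-neighbours of $v_\ell$ in $X_{\ell-1}$, so that $|T_{\ell-1}|\ge d\nu$. For $j=\ell-2,\dots,1$, let $T_j$ consist of the vertices of $X_j$ with at least $(d-\xi)|T_{j+1}|$ neighbours of colour $\chi_{j+1}$ in $T_{j+1}$. By regularity, $|T_j|\ge(1-\xi)\nu\ge d\nu$ for these $j$.

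Since $\ell\ge3$, the set $T_1$ misses at most $\xi\nu$ vertices of $X_1$. Hence $v_0$ has at least $(d-\xi)\nu$ neighbours of colour $\chi_1$ in $T_1$. It follows that at least $(d^2\nu/2)^{\ell-1}$ walks from $v_0$ to $v_\ell$ have the same colour sequence as $Q$. At most $L^2n^{\ell-2}$ of them repeat a vertex, so at least $\sigma n^{\ell-1}$ are paths. Each such path $P$ is flexible, lies in $E'$, and has $y(P)\le y(Q)+L/q$. Therefore
$$g_{D(Q)}\ge B\sigma\,(1-y(Q)-L/q)^+\ge1-y(Q)-\varepsilon .$$

**Case 2: $\ell=2$.** Here $D(Q)$ is thin, and none of the three pairs in $\{v_0,v_1,v_2\}$ is bad. By Proposition 5, at least $\sigma n^3$ triangles have the same three colours. They give distinct flexible two-edge paths $P$ in $E'$ with $a_{D(P)}\ge1$ and $y(P)\le y(Q)+3/q$. If $y(Q)<1-4/q$, then these paths contribute at least $\sigma n^3\cdot B/(qn)=n^2$ to (1). This is impossible, as $|x|\le|\mathcal Q|\le n^2/2$. Thus $y(Q)\ge1-4/q\ge1-\varepsilon$.

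By (2), we conclude that $|x|\ge(1-\varepsilon)(|\mathcal Q|-\varepsilon n^2/2)\ge|\mathcal Q|-\varepsilon n^2$. ∎

The regular partition is used only in this proof. The algorithm never computes it.

### 4.2 The Linear Program

Let $\Gamma$ be the graph with vertex set $E(G)$ in which each rigid path is an edge joining its two edges. Sets of edge-disjoint rigid paths are exactly the matchings of $\Gamma$. Consider the following program, where $z$ is indexed by the rigid paths and $x$ by the flexible paths:
$$\begin{aligned}
\text{maximize}\quad&|z|+|x|\\
\text{subject to}\quad&z\in\mathsf M(\Gamma),\qquad (x,a)\text{ is }K\text{-spread},\qquad \textstyle\sum_Da_D\le n^2,\\
&\mathrm{load}_z(e)+\mathrm{load}_x(e)\le1\quad\text{for every edge }e,\\
&z(D)+a_D\le m_D\quad\text{for every demand pair }D.
\end{aligned}$$
It has $n^{O(L)}$ variables and can be solved in polynomial time by Proposition 6. Let $\mathrm{lp}$ denote its value.

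**Lemma 15.** *We have $\mathrm{lp}\ge\mathrm{opt}-2\varepsilon n^2$.*

*Proof.* An optimal routing has at most $n^2/L\le\varepsilon n^2$ paths of length greater than $L$. Discard them. Let $z$ be the indicator vector of the rigid paths, and apply Lemma 14 to the flexible paths. The resulting triple $(z,x,a)$ is feasible. ∎

### 4.3 Rounding the Program

We now fix the constants. Let $s=L+1$, and take $\Lambda$ from Lemma 10 with $\gamma=\rho=\varepsilon$. Put
$$t=\lceil(2\Lambda+2)/\varepsilon\rceil,\qquad b=\lceil4t/\varepsilon\rceil,\qquad h=\lceil(b+1)/\varepsilon\rceil,$$
and then take $K$ from Lemma 14. There is no circularity, because $\Lambda$ does not depend on the codegree bound.

**Lemma 16.** *In polynomial time, we can find a routing of size at least $(1-\varepsilon)\,\mathrm{lp}-6\varepsilon n^2$.*

*Proof.* Let $(z,x,a)$ be an optimal solution, and put $\bar z=(1-\varepsilon)z$ and $\bar x=(1-\varepsilon)x$. For each demand pair $D$, reserve $n_D=\lceil(1-\varepsilon)a_D\rceil\le m_D$ copies of the demand for flexible paths. We call these copies *tokens*. If $D$ is thick, then
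$$m_D-n_D\ge(1-\varepsilon)(m_D-a_D)+\varepsilon m_D-1\ge\bar z(D)+b.\tag{3}$$

Let $\mathcal H$ be the hypergraph whose vertices are the tokens and the edges of $G$. It has at most $2n^2$ vertices. For each flexible path $P$ and each token $i$ of $D(P)$, it has the edge $E(P)\cup\{i\}$, with weight $\bar x_P/n_{D(P)}$. By (S1), the total weight is $|\bar x|$ and each token has load at most $1$. By (S2) and (S3), all codegrees are at most $K/n$.

For $y\in\mathsf M(\Gamma)$, define $p(y)$ by $p_e(y)=1-\mathrm{load}_y(e)$ for edges $e$ of $G$, and $p_i(y)=1$ for tokens $i$. Each coordinate of $\pi=p(\bar z)$ is at least $\varepsilon$ and at least the corresponding load in $\mathcal H$. Let $\Phi$ be the polynomial that Lemma 10 gives for $\mathcal H$ and $\pi$.

To control the number of rigid paths for each demand pair, define
$$\varphi(\lambda)=\begin{cases}0&\text{if }\lambda\le0,\\ \lambda^2/(2b)&\text{if }0\le\lambda\le b,\\ \lambda-b/2&\text{if }\lambda\ge b.\end{cases}$$
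Then $\varphi(\lambda)\ge(\lambda-b)^+$, and $\varphi'$ takes values in $[0,1]$ and is $(1/b)$-Lipschitz. Put
$$F(y)=|y|-\sum_{D\text{ thick}}\varphi\big(y(D)-\bar z(D)\big)+\Phi(p(y)).$$
By property 1 of Lemma 10, $F(\bar z)\ge(1-\varepsilon)\,\mathrm{lp}-2\varepsilon n^2$.

Moving $y$ by $u$ moves $p(y)$ by at most $2\|u\|_1$ in the $\ell_1$-norm. Hence $F$ satisfies the hypothesis of Lemma 12 with $\Lambda'=2\Lambda+2$ and $\eta=1/b+4\Lambda K/n$. For large $n$, we have $\eta\le2/b$. Since $\Gamma$ has at most $n^2$ vertices, we obtain a matching $M$ of $\Gamma$ with
$$F(\mathbf 1_M)\ge F(\bar z)-2\varepsilon n^2 .$$

For each thick $D$, discard paths of $M$ with ends $D$ until at most $m_D-n_D$ remain. By (3), at most $\varphi(\mathbf 1_M(D)-\bar z(D))$ paths are discarded for $D$.

Let $U$ consist of all tokens and all edges of $G$ that are not used by $M$, so that $p(\mathbf 1_M)=\mathbf 1_U$. Lemma 10 gives a fractional matching of $\mathcal H$ inside $U$, with value at least $\Phi(\mathbf 1_U)$ and codegrees at most $\varepsilon^{-s}K/n$. For large $n$, Lemma 11 turns it into a matching inside $U$ of size at least $\Phi(\mathbf 1_U)-2\varepsilon n^2$.

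The corresponding flexible paths and the remaining rigid paths are edge-disjoint. At most $n_D+(m_D-n_D)$ of them have ends $D$, so they form a routing. Its size is at least $F(\mathbf 1_M)-2\varepsilon n^2\ge(1-\varepsilon)\,\mathrm{lp}-6\varepsilon n^2$. ∎

Since $\mathrm{opt}\le n^2$, Lemmas 15 and 16 give a routing of size at least $\mathrm{opt}-9\varepsilon n^2$. Replacing $\varepsilon$ by $\varepsilon/9$ proves **Theorem 2**.

## 5 A PTAS for Graphs of Linear Minimum Degree

Throughout this section, $G$ is the input graph and has minimum degree at least $\alpha n$. Demand pairs may be edges of $G$.

**Overview.** Theorem 2 suffices when $\mathrm{opt}=\Omega(n^2)$. For smaller optima, we show that the usual flow relaxation is nearly exact. We partition the vertices into a constant number of classes, within which there are many short connections. These connections serve as shortcuts, so a fractional routing of minimum length is short and loads only a few vertices heavily. We contract the other vertices of each class, round the flow in the resulting small graph, and expand the paths again.

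### 5.1 Classes with Many Short Connections

Put $\theta=\alpha^4/60$. The proof of the next lemma uses a variant of the similarity metric of Lovász and Szegedy [25].

**Lemma 17.** *There is $r=r(\alpha)$ such that $V(G)$ can be partitioned in polynomial time into at most $r$ classes, with any two vertices of the same class joined by at least $30\theta n^3$ walks of length four.*

*Proof.* Let $A$ be the adjacency matrix, and put $f_v=n^{-3/2}A^2\mathbf 1_{\{v\}}$. The number of walks of length four from $u$ to $v$ is $n^3\langle f_u,f_v\rangle$. At least $\alpha^2n^2$ walks of length two start at $v$, so $\|f_v\|_2\ge\|f_v\|_1/\sqrt n\ge\alpha^2$.

Let $\lambda=\alpha^2/8$. Greedily choose a maximal set of *centres* whose vectors are at pairwise distances greater than $4\lambda$. Assign each vertex to a centre within distance $4\lambda$. Two vertices $u,v$ with the same centre satisfy $\|f_u-f_v\|_2\le\alpha^2$, and hence $\langle f_u,f_v\rangle\ge\alpha^4/2=30\theta$.

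It remains to count the centres. The squared eigenvalues of $A/n$ sum to at most $1$. So the eigenvectors with eigenvalues of absolute value at least $\lambda$ span a space of dimension at most $\lambda^{-2}$. Each $f_v$ is the image under $A/n$ of a vector of norm at most $1$. Thus it lies within distance $\lambda$ of its projection to this space, and the projection lies in the unit ball. The projections of the centres are more than $2\lambda$ apart. By comparing volumes, there are at most $(1+1/\lambda)^{\lambda^{-2}}$ centres. ∎

We fix this partition for the rest of the section.

**Lemma 18.** *Let $u\ne v$ belong to the same class, and let $Z$ be a set of at most $\theta n$ vertices. Let $E_0\subseteq E(G)$ contain at most $6\theta n$ edges at each of $u$, $v$, and the vertices outside $Z$. Then some $(u,v)$-path of length at most four avoids $E_0$ and has no internal vertex in $Z$.*

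*Proof.* At most $3\theta n^3$ of the walks from Lemma 17 have an internal vertex in $Z$. Among the others, at most $4\cdot6\theta n^3$ use an edge of $E_0$. Some walk remains, and it contains the required path. ∎

### 5.2 A Bound on the Total Length

Let $\tau^*\ge\mathrm{opt}$ be the maximum value of a fractional routing. For $0\le\tau\le\tau^*$, let $T(\tau)$ be the minimum of $\sum_Px_P|P|$ over fractional routings with $|x|=\tau$. The arc formulation of multicommodity flow lets us compute $\tau^*$, and a minimizer supported on polynomially many paths, in polynomial time. The function $T$ is the value of a linear program with a varying right-hand side, so it is continuous. Also, $T(0)=0$.

For a fractional routing $x$, put
$$Z(x)=\Big\{v:\ \sum_{e\ni v}\mathrm{load}_x(e)>\theta n\Big\}.$$
If $x$ has total length $T$, then $|Z(x)|\le2T/(\theta n)$. Let $C=20r$ and $T_0=\theta^2n^2/4$.

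**Lemma 19.** *If $\tau\le\tau^*$ and $\tau<T_0/C$, then $T(\tau)\le C\tau$.*

*Proof.* First, suppose that $T=T(\tau)\le T_0$. Let $x$ be a minimizer, let $Z=Z(x)$, and let $E_0$ be the set of edges of load $1$. Then $|Z|\le\theta n$, and each vertex outside $Z$ is incident with at most $\theta n$ edges of $E_0$.

We claim that no path of positive weight contains six vertices outside $Z$ from the same class. Otherwise, the first and the last of them are at least five edges apart on the path. Lemma 18 joins them by at most four edges, each of load less than $1$. Moving a small amount of weight to this shortcut decreases the total length, a contradiction.

Thus each such path has at most $5r$ vertices outside $Z$, and so at most $10r$ edges that are not contained in $Z$. The edges contained in $Z$ have total load at most $|Z|^2/2\le2T^2/(\theta n)^2\le T/2$. Hence $T\le10r\tau+T/2$, that is, $T\le C\tau$.

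Now, suppose that $T(\tau)>T_0$. By continuity, $T(\tau')=T_0$ for some $\tau'<\tau$. The first case, applied to $\tau'$, gives $T_0\le C\tau'<T_0$, a contradiction. ∎

### 5.3 Rounding a Flow of Small Value

Fix $\varepsilon\in(0,1/4]$, and put $\eta=\varepsilon\theta^2/(64C^2)$.

**Lemma 20.** *Given $0\le\tau\le\min\{\tau^*,\eta n^2\}$, we can find in polynomial time a routing of size at least $(1-\varepsilon)\tau-16r^2$.*

*Proof.* Let $x$ attain $T(\tau)$, and let $Z=Z(x)$. By Lemma 19, $|Z|\le2C\tau/(\theta n)$. Partition $V(G)$ into *nodes*: each vertex of $Z$ is a node by itself, and the vertices of a class that lie outside $Z$, if any, form one node. The number $b$ of nodes is at most $|Z|+r$, so
$$8b^2\le16|Z|^2+16r^2\le\varepsilon\tau+16r^2.\tag{4}$$

**Selecting edges and demands.** Regard each edge $e$ as an item of value $\mathrm{load}_x(e)$, and each copy of a demand pair $D$ as an item of value $x(D)/m_D$. The *type* of an item records whether it is an edge or a demand, together with the unordered pair of nodes containing its ends. There are at most $2b^2$ types. Apply Proposition 7 with one set for each type and one set for the items incident with each vertex.

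For $v\notin Z$, the edge items at $v$ have total value at most $\theta n$. So do the demand items at $v$, because a path ending at $v$ uses an edge at $v$. Hence at most $2\theta n+3$ selected items are incident with $v$.

**Routing between nodes.** Project each path in the support of $x$ to a walk on the nodes, and shorten this walk to a path. The result is a single node if both ends lie in the same node. Consider the packing program that has one variable for each projected path and one constraint for each type:

- the weight passing directly between two distinct nodes is at most the number of selected edges of that type;
- the weight with a given pair of end nodes is at most the number of selected demands of that type.

The projection of $x$ violates each constraint by at most $3$. Therefore the program has value at least $\tau-6b^2$. An optimal basic solution has at most $2b^2$ nonzero variables. Rounding them down gives at least $\tau-8b^2$ paths on the nodes, counted with multiplicity. If there are more than $\tau$, we keep only $\lfloor\tau\rfloor$ of them, which preserves this lower bound. Assign distinct selected demands to these paths, and distinct selected edges to their steps, in each case of the correct type.

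**Expanding the paths.** At each of its nodes, a path now has an entry vertex and an exit vertex. Each of these is an end of an assigned edge or of the assigned demand. If they differ, then they belong to the same class and lie outside $Z$, and we must join them by a *connector*. Each path needs at most $r$ connectors, so at most $r\tau$ are needed in total. Each vertex outside $Z$ is an end of at most $2\theta n+3$ connectors.

We construct the connectors one at a time, each of length at most four. Let $E_0$ consist of the selected edges and the edges of earlier connectors. Let $Z'$ consist of $Z$ and the vertices that are internal to at least $\theta n/2$ earlier connectors. By the choice of $\eta$,
$$|Z'|\le\frac{(2C+6r)\tau}{\theta n}\le\theta n .$$
New connectors will have no internal vertex in $Z'$, so no vertex becomes internal to more than $\theta n/2+1$ connectors. Consequently, each vertex outside $Z$ is incident with at most
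$$2(2\theta n+3)+(\theta n+2)\le6\theta n$$
edges of $E_0$. Lemma 18, applied to $Z'$ and $E_0$, provides the next connector.

We obtain edge-disjoint walks for the assigned demands, and we shorten them to paths. By (4), there are at least $(1-\varepsilon)\tau-16r^2$ of them. ∎

We can now prove the main theorem.

*Proof of Theorem 1.* Put $c=16r^2/\varepsilon$, and assume that $n$ is large enough that $\eta n^2\ge c$ and $6\theta n\ge2c$. Compute $\tau^*$.

**Case 1: $\tau^*\le c$.** Consider an optimal routing of minimum total length. It has at most $c$ paths. Apply Lemma 18 with $Z=\emptyset$ and with $E_0$ the set of edges of this routing. If one of its paths contained six vertices of a class, then that path could be shortened. So every path has at most $5r$ vertices, and exhaustive search finds an optimal routing in time $n^{O(rc)}$.

**Case 2: $c<\tau^*\le\eta n^2$.** Lemma 20 with $\tau=\tau^*$ gives a routing of size at least $(1-2\varepsilon)\tau^*\ge(1-2\varepsilon)\,\mathrm{opt}$.

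**Case 3: $\tau^*>\eta n^2$.** Lemma 20 with $\tau=\eta n^2$ shows that $\mathrm{opt}\ge(1-2\varepsilon)\eta n^2\ge\eta n^2/2$. Theorem 2 with error $\varepsilon\eta n^2$ gives a routing of size at least $(1-2\varepsilon)\,\mathrm{opt}$.

Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof. ∎

## 6 NP-hardness of a Smaller Additive Error

**Overview.** Deciding whether a cubic graph is 3-edge-colourable is NP-complete [19], and this problem can be expressed as routing in $K_{3,q}$ (see [13]). We pack almost $n^2$ copies of this routing instance into $n$ vertices, so that different copies cannot cooperate on two-edge paths. The packing follows the constructions of Behrend [4] and of Ruzsa and Szemerédi [27].

*Proof of Theorem 3.* Let $J$ be a cubic graph on $q$ vertices, and greedily find a proper vertex colouring $c:V(J)\to[4]$. Add three new symbols $w_1,w_2,w_3$, and put $c(w_i)=0$. Fix an integer $d\ge3$ with $\delta(d+1)>4$. Vectors in $[q]^d$ have at most $dq^2$ different norms. So we can find a set $S\subseteq[q]^d$ of at least $q^{d-2}/d$ vectors of equal norm.

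The graph $G$ has vertex set $(V(J)\cup\{w_1,w_2,w_3\})\times[5q]^d$. For each $(x,a)\in[q]^d\times S$, we create a *copy* on the vertices $(u,x+c(u)a)$, where $u$ ranges over $V(J)\cup\{w_1,w_2,w_3\}$. The copy has:

- an edge between $(w_i,x)$ and $(u,x+c(u)a)$, for each $i\in[3]$ and $u\in V(J)$;
- a demand between $(u,x+c(u)a)$ and $(v,x+c(v)a)$, for each $uv\in E(J)$.

Each edge and each demand determines its copy, because its two ends have different values of $c$. There are $t=q^d|S|$ copies, $k=3qt/2$ demands, and $2k$ edges. No demand pair is an edge.

**Claim 21.** *Every two-edge path for a demand lies in the copy of that demand.*

*Proof.* Let the demand belong to the copy $(x,a)$ and come from the edge $uv$, where $i=c(u)>j=c(v)$. Let the middle vertex of the path have second coordinate $x'$. The two edges then belong to copies $(x',a')$ and $(x',a'')$ with
$$x+ia=x'+ia',\qquad x+ja=x'+ja'' .$$
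It follows that $ia'=ja''+(i-j)a$. Thus $a'$ is a convex combination of $a$ and $a''$ with positive coefficients. The three vectors lie on a sphere, so they are equal, and $x'=x$. ∎

By Claim 21, routing all demands of one copy on two-edge paths amounts to properly colouring the edges of $J$ with $w_1,w_2,w_3$. If $J$ is 3-edge-colourable, then $\mathrm{opt}=k$.

Otherwise, consider a routing with $k_2$ paths of length two and $k_3$ longer paths. Then $k_2\le k-t$ and $2k_2+3k_3\le2k$. Hence
$$k_2+k_3\le\frac{2k+k_2}{3}\le k-\frac t3 .$$
We have $n=O(q^{d+1})$ and $t\ge q^{2d-2}/d$. Since $(2-\delta)(d+1)<2d-2$, the gap $t/3$ exceeds $2n^{2-\delta}$ for large $q$.

Finally, add every missing edge to $G$, together with one demand between its ends. By Lemma 9, the optimum increases by exactly the number of added edges. The graph is now complete, and the gap is unchanged. ∎

## 7 Conclusion

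We gave a deterministic PTAS for MaxEDP on complete graphs and on all graphs of linear minimum degree. We also determined the order of the additive error achievable in polynomial time: $\varepsilon n^2$ is possible on every graph, whereas $n^{2-\delta}$ is NP-hard already on complete graphs.

The exponent of our running time depends on $\varepsilon$ and $\alpha$, and the constants inherit the tower-type bounds of the regularity lemma [28]. This leaves the following question.

**Question 22.** Can MaxEDP on complete graphs be approximated within a factor $1-\varepsilon$ in time $f(\varepsilon)\,n^{O(1)}$ for an elementary function $f$?

Another problem studied on complete graphs asks to partition all demands into as few routings as possible [23]. Our algorithm does not control where the unrouted demands lie, so it does not directly apply. The analogous difficulty for edge colouring is overcome by odd-set constraints [10].

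**Question 23.** Does this partition problem have an asymptotic approximation scheme on complete graphs?
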